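\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Hc}{\hat{H}^{1}_{\infty}}
\newcommand{\Zc}{\hat{Z}^{1}_{\infty}}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Hom}{Hom}

\title{\bf Derivations, the absence of poles and the reductivity of a meromorphic open-string vertex algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a meromorphic open-string vertex algebra. Huang and Qi proved that if, for every $\Z$-graded $V$-bimodule $M$, the first cohomology $\Hc(V,M)$ equals its subspace $\Zc(V,M)$ of classes of zero-mode derivations, then the left $V$-modules satisfying a composability condition are completely reducible. We give a short proof of a stronger statement. The hypothesis, applied to two explicit bimodules, forces $V$ to be a finite-dimensional semisimple associative algebra with a derivation. Hence all left $V$-modules are completely reducible, and the composability condition can be dropped. We also prove the variant of the criterion for grading-restricted bimodules. As a consequence, no vertex operator algebra with a nonzero conformal element satisfies the hypothesis, and the converse conjectured by Huang and Qi is false.
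\end{abstract}

\section{Introduction}

An associative algebra over $\C$ is semisimple if all its derivations into bimodules are inner. The classical proof, which belongs to Hochschild's theory \cite{Ho}, needs only the derivation $v\mapsto v\otimes 1-1\otimes v$ into the kernel of the multiplication map. From it one obtains an element with which projections can be averaged. For vertex algebras and their noncommutative generalizations this proof seems to be unavailable, because products of vertex operators have poles. In this paper, we show that the cohomological hypothesis itself rules out these poles.

Meromorphic open-string vertex algebras were introduced by Huang \cite{Hu1}. Qi \cite{Q1}, \cite{Q2} studied their bimodules and extended to them the cohomology of \cite{Hu2}. The main theorem of Huang and Qi \cite[Theorem 5.5]{HQ} concerns such an algebra $V$ with $\Hc(V,M)=\Zc(V,M)$ for every $\Z$-graded bimodule $M$. It states that every left $V$-module satisfying a composability condition is completely reducible. A supplement states that grading-restricted bimodules suffice, provided that certain spaces $H^{F(V)}$ attached to submodules are grading restricted. Most of the proof in \cite{HQ} is the construction, by repeated analytic extension, of a bimodule of maps between two left modules. The later description of extensions by cohomology classes in \cite{Q4} rests on the same construction. Huang and Qi also conjectured the converse of their criterion \cite[Conjecture 5.7]{HQ}. Results in that direction, for bimodules whose two actions are related by skew-symmetry, can be found in \cite{Q3} and \cite{Ha}.

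Our proof has two steps. Let $D$ be the translation operator of $V$ and let $\ep$ be a parameter of weight $-1$ with $\ep^{3}=0$. Then $e^{\ep D}-1$ is a derivation from $V$ to $\ep V\oplus \ep^{2}V$, once the left action is twisted by $e^{\ep D}$. If it is the sum of an inner derivation and a zero-mode derivation, a comparison of pole orders shows that $Y(u,x)v$ never has a pole. So $V$ is an associative algebra with a derivation. The second step is the classical proof. It shows that $V$ is finite dimensional and semisimple and that all left $V$-modules are completely reducible. Neither step uses a bimodule of maps or the composability condition.

When $V$ is grading restricted, so are the two bimodules used, and the supplement follows without its additional assumption. For other $V$, the supplement is a statement about the spaces $H^{F(V)}$ themselves. We prove it separately, with the residue argument of \cite[Theorem 5.3]{HQ} and a short verification of the bimodule axioms modeled on Li's calculus of compatible fields \cite{Li1}, \cite{Li2}.

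We take definitions from \cite{HQ} but use none of its results. Several of our tools are old. The formal-variable form of the axioms is discussed in \cite{Li2}, \cite{Q1} and \cite{Q4}. Twisting by an automorphism $\sigma$ to make $\sigma-1$ a derivation is a standard device in ring theory. The vertex operators $(e^{xD}u)v$ are due to Borcherds \cite{B}, and the finite dimensionality of separable algebras is a special case of a result of Villamayor and Zelinsky \cite{VZ}. The step that we believe to be new is Theorem \ref{no-poles}.

The paper is arranged as follows. Section 2 contains the definitions and two preliminary facts. In Section 3, we construct the twisted bimodule and prove the absence of poles. The main theorem is proved in Section 4 and the supplement in Section 5. In Section 6, we draw the consequences for vertex algebras and for the conjecture.

\section{Meromorphic open-string vertex algebras, bimodules and derivations}

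We begin with the definitions, written with formal variables. All vertex operator maps are denoted by $Y$ and all translation operators by $D$, and we write $Y(a,x)b=\sum_{n\in\Z}a_{(n)}b\,x^{-n-1}$. The pole-order condition, a standing assumption in \cite{HQ} (see Definition 2.6 there), is included in the axioms.

\begin{defn}\label{axioms}
A {\it meromorphic open-string vertex algebra} is a $\Z$-graded space $V$ with weights bounded below, together with a linear map $Y:V\otimes V\to V[[x,x^{-1}]]$, a vector $\one$ of weight $0$ and an operator $D$ of weight $1$, such that:
\begin{enumerate}
\item For homogeneous $a$ and $b$, the weight of $a_{(n)}b$ is $\wt a+\wt b-n-1$. Moreover $Y(\one,x)b=b$, $Y(a,x)\one=e^{xD}a$ and
$$\frac{d}{dx}Y(a,x)b=Y(Da,x)b=DY(a,x)b-Y(a,x)Db.$$

\item {\it Rationality and the pole-order condition}: There are numbers $p(a,b)\in\N$, depending only on the pair $(a,b)$, such that for all $n$ and $a_{1},\dots,a_{n+1}$,
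$$G=\Delta\cdot Y(a_{1},z_{1})\cdots Y(a_{n},z_{n})a_{n+1}$$
is a power series in $z_{1},\dots,z_{n}$. Here $\Delta=\prod_{1\le i<j\le n+1}(z_{i}-z_{j})^{p(a_{i},a_{j})}$ and $z_{n+1}=0$.

\item {\it Associativity}: For $n=2$, we have $G(z+x,z)=\Delta(z+x,z)\,Y(Y(a_{1},x)a_{2},z)a_{3}$.
\end{enumerate}
Modules are $\C$-graded, the real parts of their weights are bounded below, and they carry an operator $D$ of weight $1$. A {\it left $V$-module} $W$ has a map $Y:V\otimes W\to W[[x,x^{-1}]]$ for which the axioms hold when the last argument lies in $W$. A {\it $V$-bimodule} $M$ has maps $Y$ from $V\otimes M$ and $M\otimes V$ to $M[[x,x^{-1}]]$ for which the axioms hold when any one argument lies in $M$. Each module has its own function $p$. A graded space is {\it grading restricted} if its weights are bounded below and its homogeneous subspaces are finite dimensional.
\end{defn}

These are the notions of \cite[Section 2]{HQ}. Indeed, for $w'$ in the graded dual, $\langle w',G\rangle$ is a polynomial by Axiom 1. The matrix coefficients of products and iterates lie in the fields $\C((z_{1}))\cdots((z_{n}))$ and $\C((z))((x))$, where we can divide by $\Delta$. So Axioms 2 and 3 say that they are the expansions of $\langle w',G\rangle/\Delta$ in the regions $|z_{1}|>\cdots>|z_{n}|>0$ and $|z|>|x|>0$. We denote this rational function by
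$$R(a_{1}(z_{1})\cdots a_{n}(z_{n})),$$
the vectors $w'$ and $a_{n+1}$ being fixed and suppressed. Dots inside $R(\ )$ stand for further elements, each with its own variable.

\begin{rema}\label{submodules}
A {\it submodule} of a left module $W$ is a graded subspace stable under the vertex operators. This is the sense in which complements are constructed in \cite[Theorem 5.3]{HQ}, and it is the convention of \cite{Q4}. A direct summand with projection $\pi$ has the translation operator $\pi D$. Stability under $D$ itself cannot be required, since the criterion would then fail for $V=\C$, $W=\C[t]/(t^{2})$ and $D=t$.

Submodules are thus the submodules for the associative algebra generated by the operators $v_{(n)}$ and the projections onto the homogeneous subspaces. By the usual characterization of semisimple modules \cite[Section 2]{La}, $W$ is completely reducible if every submodule has a complementary submodule.
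\end{rema}

Associativity can be applied in the middle of a product:

\begin{lemma}\label{ope}
As Laurent series in $x$ whose coefficients are rational functions of the other variables,
\begin{align}
R(\cdots a(z+x)\,b(z)\cdots)&=R(\cdots (Y(a,x)b)(z)\cdots),\label{ope1}\\
R(\cdots b(z)\,a(z+x)\cdots)&=R(\cdots (e^{xD}Y(b,-x)a)(z)\cdots).\label{ope2}
\end{align}
\end{lemma}

\begin{proof}
Let $p\ge p(a,b)$. By Axioms 2 and 3, the matrix coefficients of $(y-z)^{p}Y(a,y)Y(b,z)$ are Laurent polynomials, and
\begin{equation}\label{subst}
\bigl((y-z)^{p}Y(a,y)Y(b,z)\bigr)\big|_{y=z+x}=x^{p}\,Y(Y(a,x)b,z),
\end{equation}
where powers of $z+x$ are expanded in nonnegative powers of $x$. In a longer product, apply this to the coefficient of each monomial in the other variables, and then multiply by the remaining factors of $\Delta$. We obtain
$$\langle w',G\rangle|_{y=z+x}=\Delta|_{y=z+x}\,\langle w',\cdots Y(Y(a,x)b,z)\cdots a_{n+1}\rangle.$$
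Division by $\Delta|_{y=z+x}$ gives (\ref{ope1}). For (\ref{ope2}), apply (\ref{ope1}) to $b(t-x)a(t)$, put $t=z+x$ and use Taylor's formula.
\end{proof}

\begin{defn}
A {\it derivation} from $V$ to a bimodule $M$ is a weight-preserving linear map $f$ with $f(Y(u,x)v)=Y(f(u),x)v+Y(u,x)f(v)$. It is {\it inner} if $f(v)=v_{(-1)}\alpha-\alpha_{(-1)}v$ for some $\alpha\in M$ of weight $0$ with $D\alpha=0$. It is a {\it zero-mode derivation} if $f(v)=\beta_{(0)}v$ for some $\beta\in M$ of weight $1$ such that
\begin{equation}\label{zero-mode}
e^{xD}Y(v,-x)\beta-Y(\beta,x)v\in M[x,x^{-1}]\qquad\text{for all }v\in V.
\end{equation}
\end{defn}

We need the cohomology of \cite{Hu2}, \cite{Q2} and \cite{HQ} only in degree one. A {\it $1$-cochain} is a map $\Psi_{f}:v\mapsto e^{zD}f(v)$, where $f:V\to M$ is linear, preserves weights, commutes with $D$ and has the following convergence property. For $u_{i},v_{j},\tilde{u}_{r}\in V$, the series
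\begin{multline}\label{cochain}
\bigl\langle w',Y(u_{1},z_{1})\cdots Y(u_{k},z_{k})\,
Y\bigl(e^{\eta D}f(Y(v_{1},x_{1})\cdots Y(v_{l},x_{l})\one),\zeta\bigr)\cdot\\
\cdot Y(\tilde{u}_{1},y_{1})\cdots Y(\tilde{u}_{m},y_{m})\one\bigr\rangle
\end{multline}
converges absolutely when each of the lists $(|z_{i}|)$, $(|x_{j}|)$, $(|y_{r}|)$ is strictly decreasing, $|z_{i}|>|\zeta|+|\eta|+|x_{j}|$ and $|\zeta|>|\eta|+|x_{j}|+|y_{r}|$. Its sum has the form $\langle w',G\rangle/\Delta$. Here $G$ is an $M$-valued power series in the points $z_{i}$, $\zeta+\eta+x_{j}$, $y_{r}$, and $\Delta$ is a product of powers of their differences, each exponent depending only on the corresponding two elements of $V$.

The coboundary of $\Psi_{f}$ sends $u\otimes v$ to the rational function given by
$$e^{z_{2}D}\bigl(Y(u,x)f(v)-f(Y(u,x)v)+Y(f(u),x)v\bigr),\qquad x=z_{1}-z_{2}.$$
The space $\Hc(V,M)$ is the quotient of the space of closed $1$-cochains by those $\Psi_{f}$ for which $f$ is inner. Its subspace $\Zc(V,M)$ consists of the classes given by zero-mode derivations. The next statement is contained in \cite[Theorem 2.13]{HQ}; we give a direct proof.

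\begin{prop}\label{der}
If $\Hc(V,M)=\Zc(V,M)$, then every derivation $f:V\to M$ is the sum of an inner derivation and a zero-mode derivation.
\end{prop}

\begin{proof}
It suffices to show that $\Psi_{f}$ is a cochain, since it is then closed. The derivation identity gives $f(\one)=0$ for $u=v=\one$, and then $fD=Df$ for $v=\one$. It also writes (\ref{cochain}) as a sum of $l$ series, in each of which $f$ is applied to a single $v_{j}$. By (\ref{ope1}), used successively for $x_{l},\dots,x_{1}$, and by Taylor's formula in $\eta$, the $j$-th series is the iterated Laurent expansion of
$$R\bigl(\cdots u_{k}(z_{k})\,v_{1}(\zeta+\eta+x_{1})\cdots f(v_{j})(\zeta+\eta+x_{j})\cdots v_{l}(\zeta+\eta+x_{l})\,\tilde{u}_{1}(y_{1})\cdots\bigr),$$
formed with the last vector $\one$. As $D\one=0$, translating all the points by $c\in\C$ amounts to replacing $w'$ by $w'\circ e^{cD}$, which is again in the graded dual. So there is no pole where a point equals $0$, and the denominator involves only differences of points. The exponent for a pair $(u,v)$ is at most the largest of $p(u,v)$, $p(f(u),v)$ and $p(u,f(v))$. The iterated expansion replaces the inverse of each difference by a geometric series, and each of these converges absolutely in the stated region.
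\end{proof}

\section{A $V$-bimodule constructed from the operator $D$}

In this section, we construct a derivation that detects the poles of the vertex operators of $V$.

Let $\widetilde{V}=V[\ep]/(\ep^{3})$ with $\wt\ep=-1$, and extend $Y$ and $D$ linearly over $\ep$. This is again a meromorphic open-string vertex algebra; for $p$ one takes the maximum over the coefficients of the powers of $\ep$. By Axiom 1, $DY(u,x)v=Y(Du,x)v+Y(u,x)Dv$. Hence
$$\sigma=e^{\ep D}=1+\ep D+\tfrac{1}{2}\ep^{2}D^{2}$$
is a weight-preserving automorphism of $\widetilde{V}$. On $M_{D}=\ep V\oplus\ep^{2}V$ we define left and right vertex operators by
$$Y^{L}(v,x)m=Y(\sigma v,x)m,\qquad Y^{R}(m,x)v=Y(m,x)v.$$

\begin{prop}\label{MD}
The space $M_{D}$ is a $\Z$-graded $V$-bimodule, and $\sigma-1:V\to M_{D}$ is a derivation.
\end{prop}

\begin{proof}
Each axiom for $M_{D}$ is the same axiom for $\widetilde{V}$, with $\sigma$ applied to the arguments standing to the left of the element of $M_{D}$. As the exponent for $u,v\in V$ we take the largest of $p(u,v)$, $p(\sigma u,v)$ and $p(\sigma u,\sigma v)$. The derivation identity is
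\[
\sigma Y(u,x)v-Y(u,x)v=Y(\sigma u-u,x)v+Y(\sigma u,x)(\sigma v-v).\qedhere
\]
\end{proof}

The proof of the next theorem compares two facts. Differentiation raises the order of a pole. On the other hand, however many vertex operators are inserted in a product, the order of the pole between $a$ and $b$ is at most $p(a,b)$.

\begin{thm}\label{no-poles}
If $\sigma-1:V\to M_{D}$ is the sum of an inner derivation and a zero-mode derivation, then $Y(v,x)b\in V[[x]]$ for all $v,b\in V$.
\end{thm}

\begin{proof}
Let the two derivations be given by $\alpha=\ep q+\ep^{2}\tilde{q}$ and $\beta=\ep h+\ep^{2}\tilde{h}$, and put $E=h_{(0)}:V\to V$. The coefficients of $\ep$ give $Dq=0$ and
\begin{equation}\label{E}
Ev=Dv+q_{(-1)}v-v_{(-1)}q.
\end{equation}
The coefficients of $\ep$ and $\ep^{2}$ in (\ref{zero-mode}) show that
\begin{equation}\label{laurent}
e^{xD}Y(v,-x)h-Y(h,x)v,\qquad e^{xD}Y(Dv,-x)h+e^{xD}Y(v,-x)\tilde{h}-Y(\tilde{h},x)v
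\end{equation}
are Laurent polynomials for every $v\in V$. We form the functions $R(\ )$ in $V$, with an arbitrary fixed $w'\in V'$ and the last vector $\one$.

\medskip
\noindent{\bf 1.} {\it For $v,b\in V$, we have}
\begin{multline}\label{key}
\partial_{z}R(\cdots v(z)\cdots (Eb)(t)\cdots)\\
=\res_{y=t}\Bigl(R(\cdots \tilde{h}(y)v(z)\cdots b(t)\cdots)-R(\cdots v(z)\tilde{h}(y)\cdots b(t)\cdots)\Bigr).
\end{multline}
Indeed, by (\ref{laurent}) and Lemma \ref{ope}, the functions
\begin{gather}
R(\cdots v(z)h(y)\cdots)-R(\cdots h(y)v(z)\cdots),\label{c1}\\
\partial_{z}R(\cdots v(z)h(y)\cdots)+R(\cdots v(z)\tilde{h}(y)\cdots)-R(\cdots \tilde{h}(y)v(z)\cdots)\label{c2}
\end{gather}
are Laurent polynomials in $y-z$ with coefficients independent of $y$. So they have no residue at $y=t$ when $t$ is any other variable. By (\ref{c1}), applied to the elements standing between $v$ and $b$, we can move $h(y)$ to the place just before $b(t)$ without changing the residue at $y=t$. Then (\ref{ope1}) gives
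$$\res_{y=t}R(\cdots v(z)h(y)\cdots b(t)\cdots)=R(\cdots v(z)\cdots (Eb)(t)\cdots).$$
The vanishing of the residue of (\ref{c2}) at $y=t$ is now (\ref{key}).

\medskip
\noindent{\bf 2.} {\it For $n\ge p(h,v)$, all the functions $R(\cdots (Ev)(z)\cdots (E^{n}b)(t)\cdots)$ vanish.}

For $n\in\N$, let $\nu_{n}\ge 0$ be the largest order of the pole along $s=z$ among all functions
$$R(\cdots h(s)\cdots v(z)\cdots (E^{n}b)(t)\cdots),$$
with arbitrary elements in place of the dots. By Axiom 2, $\nu_{n}\le p(h,v)$. Apply (\ref{key}) with $E^{n}b$ in place of $b$ and with $h(s)$ among the elements to the left of $v$. Taking a residue at $y=t$ does not raise the order of the pole along $s=z$, so the right-hand side has order at most $\nu_{n}$. On the left-hand side, $\partial_{z}$ raises a positive order by exactly one. Hence $\nu_{n+1}\le\max(\nu_{n}-1,0)$, and $\nu_{n}=0$ for $n\ge p(h,v)$. For such $n$, (\ref{ope1}) gives
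$$R(\cdots (Ev)(z)\cdots (E^{n}b)(t)\cdots)=\res_{s=z}R(\cdots h(s)v(z)\cdots (E^{n}b)(t)\cdots)=0.$$

\medskip
\noindent{\bf 3.} Call a pair $(v,b)$ {\it singular} if some function $R(\cdots v(z)\cdots b(t)\cdots)$ has a pole along $z=t$. We show that there is no singular pair.

Since $Dq=0$, a function containing $q$ does not depend on the variable of $q$, which we omit. By (\ref{E}) and (\ref{ope1}),
\begin{equation}\label{E2}
R(\cdots (Ev)(z)\cdots)=\partial_{z}R(\cdots v(z)\cdots)+R(\cdots q\,v(z)\cdots)-R(\cdots v(z)\,q\cdots).
\end{equation}
Suppose that $(v,b)$ is singular. By Axiom 2, we can choose a function $R(\cdots v(z)\cdots b(t)\cdots)$ whose pole along $z=t$ has the largest possible order $\mu>0$. For this function, the first term on the right of (\ref{E2}) has order $\mu+1$, and the other two have order at most $\mu$. Thus $(Ev,b)$ is singular. In the same way, $(v,Eb)$ is singular. So $(Ev,E^{n}b)$ is singular for every $n$, which contradicts Step 2.

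\medskip
In particular, $R(v(t+x)b(t))=\langle w',e^{tD}Y(v,x)b\rangle$ contains no negative power of $x$. Since $w'$ is arbitrary, the theorem follows on putting $t=0$.
\end{proof}

\section{The main theorem}

In this section, we apply the classical argument to an algebra without poles and obtain the main theorem.

Assume that $Y(u,x)v\in V[[x]]$ for all $u,v\in V$, and put $uv=u_{(-1)}v$. Axiom 1 and Taylor's formula give
\begin{equation}\label{hol}
Y(u,x)v=(e^{xD}u)v.
\end{equation}
In Axiom 3 we can cancel $\Delta$ and put $x=z=0$. So $V$ is a graded associative algebra with identity $\one$, and $D$ is a derivation of this algebra. In the same way, a left $V$-module $W$ whose vertex operators contain no negative powers of $x$ is a graded module for this algebra, and (\ref{hol}) holds for $v\in W$.

Let $\Omega$ be the kernel of the multiplication map $V\otimes V\to V$. It is an ordinary bimodule with $u(a\otimes b)v=ua\otimes bv$. It is $\Z$-graded, with weights bounded below, and is stable under $D\otimes 1+1\otimes D$, which we again denote by $D$. Formula (\ref{hol}), used for both actions, makes $\Omega$ a $V$-bimodule in the sense of Definition \ref{axioms}, with $p=0$. Indeed, the product in Axiom 2 is $(e^{z_{1}D}a_{1})\cdots(e^{z_{n}D}a_{n})a_{n+1}$, and the other axioms follow from the Leibniz rule.

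\begin{thm}\label{main}
Let $V$ be a meromorphic open-string vertex algebra such that $\Hc(V,M)=\Zc(V,M)$ for every $\Z$-graded $V$-bimodule $M$. Then $V$ is a finite-dimensional semisimple associative algebra with the vertex operators (\ref{hol}), and every left $V$-module is completely reducible. If $V$ is grading restricted, the hypothesis is needed only for grading-restricted $M$.
\end{thm}

\begin{proof}
We use the hypothesis only for $M_{D}$ and $\Omega$, which are grading restricted when $V$ is. By Propositions \ref{der} and \ref{MD} and Theorem \ref{no-poles}, the discussion above applies to $V$.

The map $\kappa(v)=v\otimes\one-\one\otimes v$ commutes with $D$ and satisfies $\kappa(uv)=\kappa(u)v+u\kappa(v)$. So it is a derivation from $V$ to $\Omega$. Zero-mode derivations into $\Omega$ vanish, because its vertex operators have no poles. By Proposition \ref{der}, $\kappa(v)=v\alpha-\alpha v$ for some $\alpha\in\Omega$ of weight $0$. Write $\one\otimes\one-\alpha=\sum_{i=1}^{r}a_{i}\otimes b_{i}$, where $a_{i}$ and $b_{i}$ are homogeneous of opposite weights and the $b_{i}$ are linearly independent. Then
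\begin{equation}\label{sep}
\sum_{i}a_{i}b_{i}=\one,\qquad \sum_{i}va_{i}\otimes b_{i}=\sum_{i}a_{i}\otimes b_{i}v\quad\text{for }v\in V.
\end{equation}
By the second identity, each $va_{i}$ is a linear combination of the $a_{j}$. Hence $v=\sum_{i}(va_{i})b_{i}$ lies in the span of the $r^{2}$ elements $a_{j}b_{i}$. So $V$ is finite dimensional, and $D$, having weight $1$, is nilpotent on $V$.

Let $W$ be a left $V$-module. On $W$ we have $(d/dx)^{n}Y(v,x)=Y(D^{n}v,x)=0$ for large $n$, so $Y(v,x)$ is a polynomial in $x$. The submodules of $W$ are therefore its graded submodules over the associative algebra $V$. Given such a submodule $W_{2}$, choose a weight-preserving linear projection $\pi:W\to W_{2}$ and put
$$\tilde{\pi}(w)=\sum_{i}a_{i}\,\pi(b_{i}w).$$
This map preserves weights and takes values in $W_{2}$. By (\ref{sep}), it is the identity on $W_{2}$ and commutes with the action of $V$. Its kernel is a submodule complementary to $W_{2}$, so $W$ is completely reducible. The same averaging applies to ungraded modules and shows that the algebra $V$ is semisimple.
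\end{proof}

This proves the first assertion of \cite[Theorem 5.5]{HQ} for every $V$, and the second assertion for grading-restricted $V$.

\section{The criterion with grading-restricted bimodules}

In this section, we prove the second assertion of \cite[Theorem 5.5]{HQ} when $V$ need not be grading restricted. The other sections do not depend on it.

Let $W$ be a left $V$-module, $W_{2}$ a submodule and $W_{1}$ a graded subspace with $W=W_{1}\oplus W_{2}$. Let $\pi_{1}$ and $\pi_{2}$ be the projections. For $v\in V$, we write $v(z)$ both for $Y(v,z)|_{W_{2}}$ and for $\pi_{1}Y(v,z)|_{W_{1}}$. The latter is the action on $W/W_{2}$, so both satisfy (\ref{subst}). Put
$$F(v)(z)=\pi_{2}Y(v,z)|_{W_{1}}.$$
An element $\phi(z)$ of $\Hom(W_{1},W_{2}((z)))$ has {\it weight} $n\in\Z$ if its coefficient of $z^{j}$ has weight $n+j$ for all $j$. A {\it field} is a finite sum of such elements. We put $D\phi=d\phi/dz$.

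Fix numbers $p(u,v)$ for $u,v\in V$. We call a field $\phi$ {\it composable} if there are numbers $p(v,\phi)$ and $p(\phi,v)$ such that
$$\prod_{1\le i<j\le n}(z_{i}-z_{j})^{p(a_{i},a_{j})}\,\langle w',a_{1}(z_{1})\cdots a_{n}(z_{n})w\rangle$$
is a Laurent polynomial whenever $w'\in W_{2}'$, $w\in W_{1}$, one $a_{i}$ is $\phi$ and the others lie in $V$. The notation $R(\ )$ extends to these products. The composability condition \cite[Assumption 4.3]{HQ} says that, for suitable $p(u,v)$, all the $F(v)$ are composable. It also contains a bound on degrees, which we do not use.

For a composable $\phi$ and for $(a,b)=(v,\phi)$ or $(\phi,v)$, we take (\ref{subst}) as a definition:
$$(Y(a,x)b)(z)=x^{-p}\bigl((y-z)^{p}a(y)b(z)\bigr)\big|_{y=z+x},\qquad p\ge p(a,b).$$
The substitution makes sense because each homogeneous component of $(y-z)^{p}a(y)b(z)w$ is a Laurent polynomial. (If it had infinitely many nonzero coefficients, so would its image under a suitable linear functional.) The coefficients $a_{(n)}b$ have the weights required in Axiom 1, and they are fields because $W_{2}$ is lower bounded. These are the operations of \cite[Section 3]{HQ}.

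The proof of Lemma \ref{ope} used only (\ref{subst}) and the rationality of the longer product, so it applies here. It also shows that $a_{(n)}b$ is composable. For when the left-hand side of (\ref{ope1}) is expanded in $x$, the coefficient of $x^{-n-1}$ has a pole of order at most $p(u,a)+p(u,b)+p(a,b)+|n|$ between $z$ and an element $u$ on its left. The same holds on the right, and the exponents for pairs of elements of $V$ are unchanged.

Assume that all the $F(v)$ are composable. Let $H^{F(V)}$ be the smallest space of fields that contains them and is closed under $\phi\mapsto v_{(n)}\phi$ and $\phi\mapsto\phi_{(n)}v$. It is $\Z$-graded and consists of composable fields. It is stable under $D$, since $D\phi=\phi_{(-2)}\one$.

\begin{prop}\label{H}
If the weights of $H^{F(V)}$ are bounded below, then $H^{F(V)}$ is a $V$-bimodule and $F:V\to H^{F(V)}$ is a derivation.
\end{prop}

\begin{proof}
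The vacuum properties are immediate. The formulas for $D$ are the expansions of
$$\partial_{x}R(a(z+x)b(z))=R((Da)(z+x)b(z))=\partial_{z}R(a(z+x)b(z))-R(a(z+x)(Db)(z)).$$
By (\ref{ope1}), the series $R\bigl((Y(a_{1},x_{1})\cdots Y(a_{n},x_{n})a_{n+1})(z)\bigr)$ is the expansion of
$$R(a_{1}(z+x_{1})\cdots a_{n}(z+x_{n})\,a_{n+1}(z)),$$
first in $x_{n}$, then in $x_{n-1}$, and so on. Multiplication by $\Delta(x_{1},\dots,x_{n})$ turns this function into a Laurent polynomial in $z+x_{1},\dots,z+x_{n},z$, whose expansion is its Taylor series in the $x_{i}$. Since $\Delta$ does not depend on $w'$ or $w$, Axiom 2 follows. For $n=2$, the series $R\bigl((Y(Y(a_{1},x)a_{2},x_{2})a_{3})(z)\bigr)$ is the expansion of the same function at $x_{1}=x_{2}+x$, first in $x$ and then in $x_{2}$. After multiplication by $\Delta$ it becomes the same Taylor series at $x_{1}=x_{2}+x$. This is Axiom 3.

Finally, $\pi_{2}Y(u,y)Y(v,z)|_{W_{1}}=F(u)(y)\,v(z)+u(y)\,F(v)(z)$. Multiply by a large power of $y-z$, put $y=z+x$ and use (\ref{subst}) for $W$. The result is the derivation identity for $F$.
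\end{proof}

\begin{thm}\label{supplement}
Assume that $\Hc(V,M)=\Zc(V,M)$ for every grading-restricted $\Z$-graded $V$-bimodule $M$. Let $W$ be a left $V$-module in which every nonzero proper submodule $W_{2}$ has a graded complement $W_{1}$ such that the fields $F(v)$ are composable and $H^{F(V)}$ is grading restricted. Then $W$ is completely reducible.
\end{thm}

\begin{proof}
We argue as in \cite[Theorem 5.3]{HQ}. By Propositions \ref{H} and \ref{der},
$$F(v)=v_{(-1)}\alpha-\alpha_{(-1)}v+\beta_{(0)}v,$$
where the field $\alpha$ is a constant weight-preserving map $A:W_{1}\to W_{2}$, and the field $\beta$ has weight $1$ and satisfies (\ref{zero-mode}). The first two terms give the field $v(z)A-Av(z)$. The map $B=\res_{y}\beta(y)$ also preserves weights. By (\ref{zero-mode}) and Lemma \ref{ope}, the functions $R(\beta(y)v(z))$ and $R(v(z)\beta(y))$ differ by a Laurent polynomial in $y-z$, so they have the same residue at $y=0$. The residue theorem for $R(\beta(y)v(z))$, on a circle in the $y$-plane enclosing $z$ and $0$, therefore gives
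$$Bv(z)=(\beta_{(0)}v)(z)+v(z)B.$$
With $T=B-A$ we obtain $F(v)(z)=Tv(z)-v(z)T$. Hence, for $w\in W_{1}$,
$$Y(v,z)(w+Tw)=v(z)w+F(v)(z)w+v(z)Tw=(1+T)v(z)w.$$
So $(1+T)W_{1}$ is a submodule complementary to $W_{2}$, and Remark \ref{submodules} completes the proof.
\end{proof}

Theorems \ref{main} and \ref{supplement} together contain \cite[Theorem 5.5]{HQ}.

\section{Application to vertex algebras and to the converse of the criterion}

In this section, we specialize to vertex algebras. For these, the pole-order condition is a consequence of locality.

\begin{cor}\label{va}
A lower-bounded $\Z$-graded vertex algebra satisfying the hypothesis of Theorem \ref{main} is a finite product of copies of $\C$, concentrated in weight $0$. If $V$ is a vertex operator algebra with conformal element $\omega\ne 0$, then $\Hc(V,M_{D})\ne\Zc(V,M_{D})$ for the grading-restricted bimodule $M_{D}$.
\end{cor}

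\begin{proof}
In the first case, skew-symmetry makes the semisimple algebra of Theorem \ref{main} commutative. Its homogeneous elements of nonzero weight are nilpotent and hence zero. In the second case, $\omega_{(1)}\omega=2\omega\ne0$, and the assertion follows from Proposition \ref{der} and Theorem \ref{no-poles}.
\end{proof}

Conjecture 5.7 of \cite{HQ} asserts that $\Hc(V,M)=\Zc(V,M)$ for all bimodules $M$ whenever all left $V$-modules are completely reducible.

\begin{cor}
The vertex operator algebra $V_{L}$ of a nonzero positive definite even lattice $L$ is a counterexample to this conjecture.
\end{cor}

\begin{proof}
By Corollary \ref{va}, it suffices to show that every left $V_{L}$-module $W$ is completely reducible. For a vertex algebra, weak associativity of a module implies the Jacobi identity \cite[Theorem 4.4.5]{LL}, so $W$ is a weak module. Every weak $V_{L}$-module is a direct sum of irreducible ones \cite{DLM}. Thus a graded submodule $W_{2}$ admits a projection $W\to W_{2}$ commuting with the vertex operators. The weight-preserving component of this projection is again such a projection, and its kernel is a graded submodule complementary to $W_{2}$.
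\end{proof}

\begin{rema}
The failure of the hypothesis for $V_{L}$ can also be seen directly. In a vertex algebra, vectors annihilated by $D$ are central. In the notation of the proof of Theorem \ref{no-poles}, the coefficient of $\ep^{2}$ in the decomposition of $\sigma-1$ would then give $\frac{1}{2}D^{2}=q_{(-1)}D+\tilde{h}_{(0)}$. The right-hand side satisfies the Leibniz rule. The left-hand side does so only if $Y(Du,x)Dv=0$ for all $u$ and $v$, which is false in $V_{L}$. There is no conflict with \cite{Q3} or \cite{Ha}, because the two actions on $M_{D}$ are not related by skew-symmetry.
\end{rema}

\end{document}
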